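\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Multi-peak solutions by inverse iteration]
{Inverse iteration and multi-peak solutions\\ to the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Wang and Zhang: for small $\eps$, the
Neumann problem for
$$-\eps^p\Delta_p u=u^{q-1}-u^{p-1},\qquad 1<p<n,\quad p<q<\tfrac{np}{n-p},$$
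in a smooth bounded domain has positive solutions with any prescribed numbers
of interior and boundary peaks. Their nonlocal parabolic flow is replaced by
the iteration of one convex minimization problem. The proof consists of two
energy estimates, a convexity inequality, one blow-up argument and the Brouwer
degree.
\end{abstract}

\maketitle

\section{Introduction}

A minimax argument needs a deformation that lowers the energy, and a
topological reason why the energy cannot be lowered too far. When the critical
point is to have a prescribed shape, most of the work lies in showing that the
deformation keeps this shape. In this paper we show that a deformation in
discrete time removes much of that work for the problem
\begin{equation}\label{NP}
-\eps^p\Delta_p u=u^{q-1}-u^{p-1},\quad u>0\ \ \text{in }\Om,
\qquad u_\nu=0\ \ \text{on }\p\Om .
\end{equation}
Here $\Delta_pu=\operatorname{div}(|Du|^{p-2}Du)$, $\nu$ is the outer normal,
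and equations are understood in the weak sense. The profile of a peak is the
ground state $w$, the positive radial solution in $W^{1,p}(\R^n)$ of
\begin{equation}\label{GS}
-\Delta_p w=w^{q-1}-w^{p-1}\quad\text{in }\R^n .
\end{equation}
We write $w(x)=w(|x|)$ and $A=\int_{\R^n}(|Dw|^p+w^p)=\int_{\R^n}w^q$.

For $p=2$, the subject began with the work of Lin, Ni and Takagi
\cite{LNT88,NT91} on least energy solutions. Solutions with several interior
or boundary peaks were constructed in \cite{DY99,GW99,GW00,GWW00}, among many
other papers, by a finite dimensional reduction that rests on the nondegeneracy
of $w$. See \cite{LS17} for a variational treatment of general semilinear
equations. For $p\ne2$ the linearized operator is degenerate or singular. Wang
and Zhang \cite[Theorem 1.1]{WZ25} avoided it and obtained the following
result, which we state with the asymptotics written out.

\begin{theorem}\label{T1}
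Suppose that $\Om\subset\R^n$ is a bounded domain with smooth boundary,
$1<p<n$, $p<q<\frac{np}{n-p}$, and $k,l\ge0$ are integers with $m=k+l\ge1$.
For every sufficiently small $\eps>0$, problem \eqref{NP} has a solution
$u_\eps\in C^1(\overline\Om)$ with $k$ interior peaks and $l$ boundary peaks.
More precisely, there are points $x_1,\dots,x_k\in\Om$ and
$x_{k+1},\dots,x_m\in\p\Om$, depending on $\eps$, such that as $\eps\to0$,
\begin{gather}
\Big\|u_\eps-\sum_{i=1}^m w\Big(\frac{\cdot-x_i}{\eps}\Big)\Big\|_{L^\infty(\Om)}
\to0, \label{A1}\\
\frac{|x_i-x_j|}{\eps}\to\infty\ \ (i\ne j),\qquad
\frac{\dist(x_i,\p\Om)}{\eps}\to\infty\ \ (i\le k), \label{A2}\\
\eps\|Du_\eps\|_{L^\infty(\Om)}=O(1),\qquad
\eps^{-n}\int_\Om(\eps^p|Du_\eps|^p+u_\eps^p)\to\Big(k+\frac l2\Big)A .
\label{A3}
\end{gather}
\end{theorem}

The only earlier proof that we know is the one in \cite{WZ25}, and we keep its
outline. A family of peak functions is deformed, their shape is controlled by
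blow-up and the uniqueness of $w$, and the degree is applied to the positions
and heights of the peaks. The deformation in \cite{WZ25} is a regularized,
nonlocal parabolic $p$-Laplace flow. Ours is the iteration of the map $T$
given, after rescaling, by
\begin{equation}\label{T}
v=Tu\quad\Longleftrightarrow\quad
-\Delta_pv+v^{p-1}=u^{q-1},\qquad v_\nu=0 .
\end{equation}
By convexity, a step that changes $u$ by a fixed amount in $L^\infty$ lowers
the energy by a fixed amount. So along an orbit that loses little energy,
\emph{every} iterate is almost a solution, and its peaks are therefore close to
$w$ and far apart.

This observation takes the place of the parabolic existence and regularity
theory, of the two modifications of the functional, of the freezing of the
flow, and of the estimates on the time needed to leave the set of peak
functions. The energy estimates are also shorter, because we glue the peaks by
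a maximum and compare all energies with one explicit number. The sup--inf value
of \cite[Theorem 3.1]{WZ25}, through which Theorem \ref{T1} is reached there,
is not needed, and we make no claim about it.

The individual tools are known. Maps like $T$ give descent directions in
\cite{BL04} and are iterated to find eigenfunctions in \cite{Er17,BG25}.
Inequality \eqref{desc} below is the basic inequality of difference-of-convex
programming \cite{PL97}. Deforming a family of multi-bump functions goes back
to \cite{Se92,CR92}. Devices similar to our truncated mass centres and our
gluing appear in \cite{CPS13}; see also \cite{BT14}.

Besides the Brouwer degree, we use three known facts.

\begin{itemize}
\item[(F1)] \emph{The ground state.} Every nonnegative solution of \eqref{GS}
in $W^{1,p}(\R^n)$ is $0$ or a translate of $w$. The function $w$ is Lipschitz
and decreases strictly to $0$ in $|x|$. It minimizes the Sobolev quotient, that
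is,
\begin{equation}\label{Sob}
\int_{\R^n}(|D\phi|^p+|\phi|^p)\ge A\quad\text{whenever}\quad
\int_{\R^n}|\phi|^q=A .
\end{equation}

\item[(F2)] \emph{Regularity} \cite[Theorem 2]{Li88}. If $-\Delta_pv=g$ in
$\Om/\eps$, $v_\nu=0$ on the boundary, and $|v|,|g|\le M$, then
$\|v\|_{C^{1,\gamma}}\le C$ up to the boundary, with $\gamma,C>0$ depending on
$n,p,M,\Om$. These constants do not depend on $\eps\le1$, since the estimate is
local and the domains $\Om/\eps$ are uniformly smooth.

\item[(F3)] \emph{Strong maximum principle} \cite[Theorem 5]{Va84}. Let
$v\ge0$, $v\not\equiv0$ be $C^1$ in a domain, with $\Delta_pv$ locally bounded
and $\Delta_pv\le v^{p-1}$. Then $v>0$. Also $Dv\ne0$ at any boundary point
with an interior ball at which $v$ is $C^1$ and vanishes.
\end{itemize}

Fact (F1) is also the starting point of \cite{WZ25}. It combines the uniqueness
of radial ground states \cite{PS98,ST00} with radial symmetry, for which
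\cite{WZ25} refers to \cite{SZ99}. Since moving planes are delicate at critical
points when $p>2$, an appendix records how the symmetry follows for all $p$
from the results of Brock \cite{Br00}. The appendix concerns only this input,
which the two proofs share.

Section \ref{S2} defines peak functions, and Section \ref{S3} estimates their
energy. Section \ref{S4} studies the map $T$. Theorem \ref{T1} is proved in
Section \ref{S5}.

\section{Peak functions}\label{S2}

\subsection{Notation}
We work in $\Oe=\Om/\eps$ with nonnegative Lipschitz functions. Put
$\|u\|^p=\int_{\Oe}(|Du|^p+|u|^p)$ and
$$
J(u)=\int_{\Oe}\Big(\frac1p|Du|^p+h(u)\Big),\qquad
h(t)=\frac{t^p}p-\frac{t^q}q .
$$
The function $h$ increases strictly on $[0,1]$, where $h(t)\ge h(1)t^p$, and
decreases strictly on $[1,\infty)$. Let $\mu_i=1$ for $i\le k$ and
$\mu_i=\frac12$ for $k<i\le m$. The expected energy of the solution is
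$$c=h(1)A\sum_i\mu_i .$$
Constants are independent of $\eps$, and $o(1)$ refers to $\eps\to0$. We take
$\eps$ so small that the nearest point projection onto $\p\Oe$ is well defined
and continuous within distance $2$ of $\p\Oe$. We may also assume, for $r\le1$,
that
\begin{equation}\label{dens}
\begin{aligned}
|B_r(x)\cap\Oe|&\ge\tfrac14|B_r|\quad\text{if }x\in\overline{\Oe},\\
|B_r(x)\setminus\Oe|&\ge\tfrac14|B_r|\quad\text{if }x\in\p\Oe .
\end{aligned}
\end{equation}

\subsection{Peak functions}
For $\xi\in X=(\R^n)^k\times(\p\Oe)^l$, let $\rho(\xi)$ be the least of the
numbers
$$\dist(\xi_i,\R^n\setminus\Oe)\ \ (i\le k),\qquad
\tfrac12|\xi_i-\xi_j|\ \ (i\ne j),$$
with $\rho=\infty$ if $k=0$, $l=1$. For $t\in(0,\infty)^m$ and
$\mathbf 1=(1,\dots,1)$ set
$$W_{\xi,t}=\max_i\,t_i\,w(\cdot-\xi_i),\qquad W_\xi=W_{\xi,\mathbf 1}.$$
Fix $\delta=\frac13\min\{1,\,w(0)-w(1)\}$, and $N\ge2$ with $w(N)\le\delta$.
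One more constant $\Lambda\ge2\Lip w$, depending only on $n,p,q,\Om$, is fixed
in \S\ref{S41}.

\begin{definition}\label{D1}
We call $u\ge0$ a peak function with peaks $\xi\in X$, and write
$(u,\xi)\in\PP$, if
$$\|u-W_\xi\|_{L^\infty(\Oe)}\le\delta,\qquad \rho(\xi)\ge N,\qquad
\Lip u\le\Lambda .$$
\end{definition}

The set $\PP$ is compact in $C(\overline{\Oe})\times X$. A peak function is at
most $w(0)+\delta$ everywhere, and at most $2\delta$ outside the balls
$B_N(\xi_i)$. In particular it satisfies the weaker condition
\begin{equation}\label{weak}
0\le v\le w(0)+1\ \text{ in }\Oe,\qquad
v\le1\ \text{ outside }\bigcup_iB_{N+4}(\xi_i).
\end{equation}
Under \eqref{weak} we have $\int v^q\le\int v^p+C$, and so
\begin{equation}\label{coer}
J(v)\ge h(1)\|v\|^p-C .
\end{equation}

\subsection{Local mass centres}
For $(u,\xi)\in\PP$ define $\beta(u,\xi)=(\beta_1,\dots,\beta_m)$ by
$$
\beta_i=\frac{\int_{B_2(\xi_i)\cap\Oe}x\,(u-w(1))_+\,dx}
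{\int_{B_2(\xi_i)\cap\Oe}(u-w(1))_+\,dx}.
$$
The denominator is positive because $u(\xi_i)\ge w(0)-\delta>w(1)$. Thus
$\beta$ is continuous on $\PP$, and $|\beta_i-\xi_i|\le2$. To return to $X$ we
use the map $\pi$ that keeps the first $k$ points and projects the last $l$
onto $\p\Oe$.

\section{Energy estimates}\label{S3}

\subsection{Estimate from above}
Our initial functions are the $W_z$ with $z\in\overline G$, where
$$
G=\big\{z=(\xi,t)\in X\times\R^m:\ \rho(\xi)>N,\ \
|t_i-1|<\delta/w(0)\ \text{for all }i\big\}.
$$
This set is open and relatively compact in $X\times\R^m$. On $\overline G$ we
have $\frac23\le t_i\le\frac43$ and $(W_z,\xi)\in\PP$.

\begin{lemma}\label{Lup}
There is a constant $\kappa>0$ such that
$$\max_{z\in\overline G}J(W_z)\le c+o(1),\qquad
\max_{z\in\p G}J(W_z)\le c-\kappa+o(1).$$
\end{lemma}

\begin{proof}
Let $w_i=t_iw(\cdot-\xi_i)$ and $e_i=\frac1p|Dw_i|^p+h(w_i)$. Partition $\Oe$
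into measurable sets $V_i$ with $W_z=w_i$ on $V_i$. Then $DW_z=Dw_i$ a.e.\ on
$V_i$. Put $\Sigma_i=\R^n$ for $i\le k$ and $\Sigma_i=\Oe$ for $i>k$. As
$\p\Oe$ becomes flat, $\int_{\Sigma_i}e_i=\mu_iAh(t_i)+o(1)$ uniformly in $z$.
Hence
\begin{equation}\label{split}
J(W_z)=A\sum_i\mu_ih(t_i)-\sum_i\int_{\Sigma_i\setminus V_i}e_i+o(1).
\end{equation}
The balls $B_N(\xi_i)$ are disjoint, the first $k$ of them lie in $\Oe$, and
$w_i<1$ outside $B_N(\xi_i)$. So every point of $\Sigma_i$ at which $w_i>1$
belongs to $V_i$. It follows that $e_i\ge h(1)w_i^p>0$ on
$\Sigma_i\setminus V_i$, and this proves the first estimate.

Let $z\in\p G$. If $|t_i-1|=\delta/w(0)$ for some $i$, then $h(1)-h(t_i)$ is at
least a positive constant, and we are done. Otherwise $\rho(\xi)=N$, and we
claim that
$$|(\Sigma_i\setminus V_i)\cap B_{3N}(\xi_i)|\ge\tfrac18|B_1|
\quad\text{for some }i.$$
If $|\xi_i-y|=N$ with $i\le k$ and $y\in\p\Oe$, this set contains
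$B_1(y)\setminus\Oe$. If $|\xi_i-\xi_j|=2N$, one of the disjoint sets $V_i,V_j$
misses at least half of $B_1(\xi_i)\cap\Oe$. In both cases the claim follows
from \eqref{dens}. Since $w_i\ge\frac23w(3N)$ in $B_{3N}(\xi_i)$, the second
sum in \eqref{split} is at least a positive constant.
\end{proof}

\subsection{Estimate from below}
A lower bound is needed at one configuration only. Fix distinct points
$x_1^*,\dots,x_k^*\in\Om$ and $x^*_{k+1},\dots,x_m^*\in\p\Om$, and put
$\xi_i^*=x_i^*/\eps$. Then $\rho(\xi^*)\to\infty$. Choose cut-off functions
$0\le\chi_i\le1$, equal to $1$ in $B_{1/\sqrt\eps}(\xi_i^*)$ and supported in
$B_{2/\sqrt\eps}(\xi_i^*)$, with $|D\chi_i|\le C\sqrt\eps$. For small $\eps$
their supports are disjoint, and the first $k$ lie in $\Oe$. We measure the
heights of the peaks of $v$ by $a(v)=(a_1(v),\dots,a_m(v))$, where
$$a_i(v)=(\mu_iA)^{-1/q}\,\|\chi_iv\|_{L^q(\Oe)} .$$
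Since $\int_{\Oe}\chi_i^qw(\cdot-\xi_j^*)^q$ tends to $\mu_iA$ if $j=i$ and to
$0$ otherwise,
\begin{equation}\label{amp}
a(W_{\xi^*,t})=t+o(1)\quad\text{uniformly for }(\xi^*,t)\in\overline G .
\end{equation}

\begin{lemma}\label{Llow}
If $v$ satisfies \eqref{weak} with $\xi=\xi^*$, and $a(v)=\mathbf 1$, then
$J(v)\ge c-o(1)$, uniformly in $v$.
\end{lemma}

\begin{proof}
We may assume that $J(v)\le c$, so that $\|v\|\le C$ by \eqref{coer}. Let
$\chi=\sum\chi_i$. Since $\chi=1$ wherever $v>1$, we have $h(\chi v)\le h(v)$.
Also $\|D(\chi v)\|_{L^p}\le\|Dv\|_{L^p}+C\sqrt\eps$. Therefore
$$J(v)\ge J(\chi v)-o(1)
=\sum_i\Big(\frac1p\|\chi_iv\|^p-\frac1q\mu_iA\Big)-o(1).$$
It remains to see that $\|\chi_iv\|^p\ge\mu_iA-o(1)$. For $i\le k$ this is
\eqref{Sob}. For $i>k$, the part of $\p\Oe$ near the support of $\chi_i$ is,
after a rotation, a graph $y_n=g(y')$ with $|Dg|\le C\sqrt\eps$. The map
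$y\mapsto(y',y_n-g(y'))$ flattens it, preserves volume, and changes the length
of gradients by a factor $1+O(\sqrt\eps)$. Apply \eqref{Sob} to the even
reflection of the flattened function, whose $q$-th power has integral $A$.
\end{proof}

\section{A descent iteration}\label{S4}

\subsection{The map $T$}\label{S41}
For $0\le u\in C(\overline{\Oe})$, problem \eqref{T} in $\Oe$ has exactly one
solution $Tu$. It is the minimizer in $W^{1,p}(\Oe)$ of the coercive, strictly
convex functional
$$\Psi_u(v)=\frac1p\|v\|^p-\int_{\Oe}u^{q-1}v .$$
Comparison with constants gives $0\le Tu\le\|u\|_\infty^{(q-1)/(p-1)}$. By
(F2), a bound on $\|u\|_\infty$ therefore gives a bound on
$\|Tu\|_{C^{1,\gamma}}$, uniformly in $\eps$. By the Arzel\`a--Ascoli theorem
and uniqueness, $T$ is continuous from $C(\overline{\Oe})$ to
$C^1(\overline{\Oe})$. We now fix $\Lambda\ge2\Lip w$ so that
\begin{equation}\label{Lam}
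\Lip(Tu)\le\Lambda\quad\text{whenever}\quad 0\le u\le w(0)+1 .
\end{equation}

\begin{lemma}\label{Ldesc}
Let $v=(1-\tau)u+\tau Tu$ with $0\le\tau\le1$. Then $J(v)\le J(u)$. Moreover,
for each $\eta>0$ there is $\omega(\eta)>0$, independent of $\eps$ and $\tau$,
such that for all peak functions $u$,
$$J(u)-J(v)<\omega(\eta)\quad\Longrightarrow\quad\|v-u\|_\infty<\eta .$$
\end{lemma}

\begin{proof}
Since $\Psi_u$ is convex and minimal at $Tu$, we have $\Psi_u(v)\le\Psi_u(u)$.
This is the same as
\begin{equation}\label{desc}
J(u)-J(v)\ge\int_{\Oe}\Big(\frac{v^q}q-\frac{u^q}q-u^{q-1}(v-u)\Big).
\end{equation}
The integrand is a continuous function of the two numbers $u,v$, and it is
positive unless $u=v$. If $u$ is a peak function, then $u$ and $v$ are
uniformly bounded and $\Lambda$-Lipschitz. So if $|v-u|\ge\eta$ at some point,
then $|v-u|\ge\eta/2$ within distance $\eta/(4\Lambda)$ of that point. There
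the integrand is at least a positive constant depending on $\eta$, and
\eqref{dens} completes the proof.
\end{proof}

\subsection{The iterates remain peak functions}

\begin{lemma}\label{Lblow}
Let $\eps\to0$ along a sequence, and let $(u,\xi)\in\PP$, depending on $\eps$,
satisfy $J(u)\le c+1$ and $J(u)-J(Tu)\to0$. Put $\xi'=\pi\beta(u,\xi)$. Then
$$\rho(\xi')\to\infty\qquad\text{and}\qquad\|Tu-W_{\xi'}\|_\infty\to0 .$$
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence, so we
pass to subsequences freely. We have $\|u\|\le C$ by \eqref{coer}, and
$\|Tu-u\|_\infty\to0$ by Lemma \ref{Ldesc}. Extend $Tu$ to $\R^n$ with a
uniform $C^{1,\gamma}$ bound.

Take any points $x=x_\eps\in\overline{\Oe}$. The domains $\Oe-x$ converge to a
set $H$, which is $\R^n$ or a half-space, and $Tu(x+\cdot)\to U$ in
$C^1_{\rm loc}$. The functions $u(x+\cdot)$ have the same limit, so
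$U\in W^{1,p}(H)$. Passing to the limit in the weak form of \eqref{T}, we see
that $U\ge0$ solves \eqref{GS} in $H$, with the Neumann condition if
$H\neq\R^n$. In that case we reflect $U$ evenly across $\p H$. By (F1),
\begin{equation}\label{alt}
U=0\quad\text{or}\quad U=w(\cdot-y_0),\qquad
\text{where } y_0\in\p H\text{ if }H\ne\R^n .
\end{equation}

First let $x=\xi_i$. Then $U(0)\ge w(0)-\delta>w(1)$, so $U=w(\cdot-y_0)$ with
$|y_0|<1$. If $i\le k$, then $B_2(0)\subset H$, and \eqref{alt} forces
$H=\R^n$. If $\xi_j-\xi_i$ had a finite limit $y$ for some $j\ne i$, then also
$U(y)>w(1)$. This would give $|y|<2$, although $|y|\ge2N$. Hence
$\rho(\xi)\to\infty$, and $\rho(\xi')\ge\rho(\xi)-4\to\infty$.

The function $(U-w(1))_+$ is radial about $y_0$ and vanishes outside
$B_1(y_0)\subset B_2(0)$. Its mass centre in $H$ is $y_0$ if $i\le k$, and lies
on the normal to $\p H$ at $y_0$ if $i>k$. So $\xi_i'-\xi_i\to y_0$.
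Consequently $Tu-W_{\xi'}\to0$ uniformly within any fixed distance of the
points $\xi_i$.

Finally, let $\min_i|x-\xi_i|\to\infty$. Then $W_\xi(x+\cdot)\to0$ locally
uniformly, so $U\le\delta<w(0)$ in $\overline H$. By \eqref{alt}, $U=0$. Thus
$Tu(x)$ and $W_{\xi'}(x)$ both tend to $0$.
\end{proof}

\begin{corollary}\label{Cinv}
There is $\sigma_0>0$ such that, for $\eps<\sigma_0$, the conditions
$$(u,\xi)\in\PP,\qquad c-\sigma_0\le J(Tu)\le J(u)\le c+\sigma_0$$
imply $(Tu,\pi\beta(u,\xi))\in\PP$.
\end{corollary}

\begin{proof}
The Lipschitz bound is \eqref{Lam}. Counterexamples to the other two conditions
of Definition \ref{D1}, with $\sigma_0\to0$, would contradict Lemma
\ref{Lblow}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Fix $0<\sigma<\min\{\sigma_0,\kappa,\frac12\omega(\delta)\}$. Let $\eps$ be so
small that Corollary \ref{Cinv} applies, that Lemma \ref{Llow} gives
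$J(v)>c-\sigma$, and that Lemma \ref{Lup} gives
\begin{equation}\label{init}
J(W_z)\le c+\sigma\ \text{ on }\overline G,\qquad
J(W_z)<c-\sigma\ \text{ on }\p G .
\end{equation}

\medskip
\noindent\emph{Step 1. The deformation.}
For $z=(\xi,t)\in\overline G$, join the iterates of $W_z$ by segments:
$$u_0=W_z,\qquad u_{j+\tau}=(1-\tau)u_j+\tau Tu_j
\qquad(j=0,1,\dots,\ \ 0\le\tau\le1).$$
The map $(z,s)\mapsto u_s$ is continuous into
$C(\overline{\Oe})\cap W^{1,p}(\Oe)$. By Lemma \ref{Ldesc},
$J(u_s)\le J(u_j)\le c+\sigma$ for all integers $0\le j\le s$. On the closed
set
$$E=\{(z,s)\in\overline G\times[0,\infty):\ J(u_s)\ge c-\sigma\}$$
we follow the peaks by setting
$$\xi^0=\xi,\qquad
\xi^{j+\tau}=\pi\big((1-\tau)\xi^j+\tau\beta(u_j,\xi^j)\big).$$
If $(z,s)\in E$, then Corollary \ref{Cinv} and induction give
\begin{equation}\label{stay}
(u_j,\xi^j)\in\PP\quad\text{for all integers }0\le j\le s .
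\end{equation}
Hence $\xi^s$ is well defined and continuous on $E$.

\medskip
\noindent\emph{Step 2. Positions and heights.}
Define
$$F_s(z)=(\xi^s,a(u_s))\in X\times\R^m,\qquad z^*=(\xi^*,\mathbf 1)\in G .$$
This makes sense for $(z,s)\in E$, and also for $s=0$ and all
$z\in\overline G$. We claim that in both cases
\begin{equation}\label{link}
F_s(z)=z^*\quad\Longrightarrow\quad J(u_s)>c-\sigma .
\end{equation}
Let $j$ be the integer part of $s$. Then $(u_j,\xi^j)\in\PP$ and
$J(u_j)-J(u_s)\le2\sigma<\omega(\delta)$, so $\|u_s-u_j\|_\infty<\delta$ by
Lemma \ref{Ldesc}. Moreover $|\xi_i^s-\xi_i^j|\le4$ and $3\delta\le1$. Thus
$u_s$ satisfies \eqref{weak} with the points $\xi^s$, and Lemma \ref{Llow}
gives \eqref{link}.

\medskip
\noindent\emph{Step 3. The degree.}
The product $\p\Oe\times\R$ is homeomorphic to a tubular neighbourhood of
$\p\Oe$. So we may regard $X\times\R^m$ as an open subset of a Euclidean space,
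and use the ordinary Brouwer degree.

The maps $z\mapsto(\xi,(1-\tau)t+\tau a(W_z))$, $0\le\tau\le1$, join the
identity to $F_0$. For small $\eps$ they omit $z^*$ on $\p G$, because a
preimage of $z^*$ has $\xi=\xi^*$, and then $t=\mathbf 1+o(1)$ by \eqref{amp}.
Hence $\deg(F_0,G,z^*)=1$.

Let $G_s=\{z\in\overline G: J(u_s)>c-\sigma\}$. By \eqref{init}, $E$ does not
meet $\p G\times[0,\infty)$. So the set $\{(z,s):z\in G_s\}$ is relatively open
in $X\times\R^m\times[0,\infty)$, its closure lies in $E$, and
$J(u_s)=c-\sigma$ on its relative boundary. By \eqref{link}, $F_s(z)\ne z^*$ on
that boundary. These are the hypotheses of the homotopy invariance of the
degree on varying domains \cite[Chapter 2]{Ll78}. It gives the first equality
in
$$\deg(F_s,G_s,z^*)=\deg(F_0,G_0,z^*)=\deg(F_0,G,z^*)=1 .$$
The second is excision, by \eqref{link} with $s=0$. In particular
$G_s\ne\emptyset$ for every $s\ge0$.

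\medskip
\noindent\emph{Step 4. The solution.}
The compact sets $\{z:(z,j)\in E\}$, $j=0,1,\dots$, decrease and are nonempty.
Choose $z$ in all of them. For this $z$ the sequence $J(u_j)$ converges, and
$(u_j,\xi^j)\in\PP$ for all $j$ by \eqref{stay}. Lemma \ref{Ldesc} gives
$\|Tu_j-u_j\|_\infty\to0$. Since $\PP$ is compact and $T$ is continuous into
$C^1$, a subsequence converges to some $(u,\zeta)\in\PP$ with
$$Tu=u,\qquad J(u)\le J(W_z)\le c+o(1).$$
As $u(\zeta_1)>0$, (F3) shows that $u>0$ in $\Oe$. So $u_\eps(x)=u(x/\eps)$
solves \eqref{NP}, and $\eps|Du_\eps|\le\Lambda$.

Now let $\eps\to0$, and put $\zeta'=\pi\beta(u,\zeta)$ and $x_i=\eps\zeta_i'$.
Lemma \ref{Lblow} gives \eqref{A2} and $\|u-W_{\zeta'}\|_\infty\to0$. This
implies \eqref{A1}, because the sum and the maximum of the functions
$w(\cdot-\zeta_i')$ differ by at most $(m-1)w(\rho(\zeta'))$. It also implies
$\liminf\int_{\Oe}u^q\ge A\sum\mu_i$, by Fatou's lemma. On the other hand, the
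equation gives
$$\|u\|^p=\int_{\Oe}u^q=\frac{J(u)}{h(1)}\le A\sum_i\mu_i+o(1).$$
This proves \eqref{A3}, and with it Theorem \ref{T1}. \qed

\medskip
\noindent{\bf Remark.}
Properties \eqref{A1}--\eqref{A3} give the closeness, separation and norm
conditions of \cite[Definition 2.1]{WZ25}, with all coefficients equal to $1$.
That definition also normalizes the points $x_i$. In the form verified in
\cite[Lemma 2.1]{WZ25}, the normalization asks that the mass of $u_\eps$ in
$B_\eps(x_i)$ be balanced in each coordinate direction (each tangential one if
$i>k$). It can be arranged by moving $x_i$ a distance $o(\eps)$, along $\p\Om$
if $i>k$, which does not affect \eqref{A1}--\eqref{A3}. Indeed,
$\int_{B_1}\operatorname{sgn}(y_r)\,w(y+b)\,dy$ has the sign of $-b_r$, and the
same holds on a half-ball for tangential $b$ and $r$. So by \eqref{A1} the
Poincar\'e--Miranda theorem applies on any fixed small cube of shifts $b$, once
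$\eps$ is small.

\appendix
\section{The symmetry statement in (F1)}

For a Lipschitz function $V\ge0$ supported in $B_R(0)$, let $V^t$, $t\ge0$, be
its continuous Steiner symmetrization in a given direction. Put
$d_t(V)=\int(|DV|^p-|DV^t|^p)$. The following results are from \cite{Br00},
where (B2) is Theorems 6.1 and 6.2. They are collected in \cite[\S2]{Br15}.

\begin{itemize}
\item[(B1)] $V^t$ is Lipschitz, supported in $B_R(0)$ and equimeasurable with
$V$. We have $|V^t-V|\le Rt\Lip V$ and $d_t(V)\ge0$. Also
$\psi(V)^t=\psi(V^t)$ for nondecreasing $\psi$ with $\psi(0)=0$.

\item[(B2)] Suppose that $V$ is $C^1$ in $\{V>0\}$, and that $d_t(V)=o(t)$ as
$t\to0$ in every direction. Then $\{V>0,\ DV\ne0\}$ is a disjoint union of
annuli $\{r_1<|x-y|<r_2\}$, $r_1\ge0$. In each of them $V$ is a strictly
decreasing function of $|x-y|$, and in $B_{r_1}(y)$ it is at least its value on
the inner sphere.
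\end{itemize}

Let $0\le U\in W^{1,p}(\R^n)$, $U\not\equiv0$, solve \eqref{GS}, that is,
$\Delta_pU=h'(U)$. By standard regularity and (F3), $U$ is positive, $C^1$ and
Lipschitz, and tends to $0$ at infinity. Outside a ball we have
$\Delta_pU\ge\frac12U^{p-1}$, so comparison gives $U\le Ce^{-\alpha|x|}$ with
$(p-1)\alpha^p=\frac12$.

For small $t$ put $\theta=t^{2p/(p-1)}$, $V=(U-\theta)_+$ and $\varphi=V^t-V$.
Then (B1) applies with $R=O(|\log t|)$. Since $\int h(V^t)=\int h(V)$ and $h'$
is H\"older continuous on bounded sets, with exponent $\gamma$ say, we get
$\int h'(U)\varphi=O(R^n(Rt)^{1+\gamma})=o(t)$. Testing the equation with
$\min\{U,\theta\}$ gives $\int_{\{U\le\theta\}}|Du|^p\le C\theta$ for $u=U$,
because $h'(U)\ge0$ outside a bounded set. By convexity, the equation tested
with $\varphi$, and H\"older's inequality,
\begin{align*}
\frac1p\,d_t(V)&\le-\int_{\{U>\theta\}}|DU|^{p-2}DU\cdot D\varphi\\
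&=\int h'(U)\varphi+\int_{\{U\le\theta\}}|DU|^{p-2}DU\cdot D\varphi=o(t).
\end{align*}
For fixed $\eta>0$ and $\theta<\eta$, (B1) gives
$d_t(V)=d_t((U-\eta)_+)+d_t(\min\{V,\eta-\theta\})$, with both terms
nonnegative. So (B2) applies to $(U-\eta)_+$.

We conclude as in \cite[\S3]{BrT19}. Suppose that one of the annuli has
$r_1>0$. On its inner sphere $DU=0$, and $U$ equals a constant $\lambda$. This
contradicts (F3), applied to $\lambda-U$ in the annulus if $\lambda\le1$, and
to $U-\lambda$ in $B_{r_1}(y)$ if $\lambda>1$. So the annuli are disjoint balls
$B^j$ with their centres removed. The functions $(U-\eta)_+$ and
$\sum_j(U-U|_{\p B^j})1_{B^j}$ have compact support and the same gradient.
Hence they are equal, and $U=\eta$ on each $\p B^j$. As $\eta\downarrow0$, the
punctured balls containing a fixed noncritical point increase, so they are
concentric. Their radii tend to infinity because $U>0$. Thus $U$ is radial and
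strictly decreasing about some point, and by \cite{ST00} it is a translate of
$w$.

\end{document}
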